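\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\vka}{\varkappa}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf On an elementary proof of linear stability of crystals\medskip\\
in the Schr\"odinger--Poisson model}
\bigskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Komech and Kopylova studied the linearized Schr\"odinger--Poisson--Newton dynamics of a cubic crystal whose ion density satisfies the Jellium condition. They proved that the Bloch energy is positive if and only if a Wiener-type condition holds, and deduced the linear stability of the crystal. We give a short proof of both results.

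We treat the electric field as one of the unknowns. The positivity then follows from one triangle inequality. The dynamics becomes the free Schr\"odinger equation with a bounded skew-symmetric perturbation, which has no infrared singularity and is solved by Picard iteration. This replaces the spectral theory of nonselfadjoint Hamilton operators used in the earlier proofs.
\end{abstract}

\section{Introduction}

The rigorous theory of bulk Coulomb matter began with the energy bound of Dyson and Lenard \cite{DL} and the thermodynamic limit of Lebowitz and Lieb \cite{LL}. Periodic ground states were later obtained in several mean field models, see \cite{CBL,K}. The dynamical stability of a crystal with moving ions was first addressed by Komech and Kopylova \cite{KK}. The purpose of this paper is to simplify the proof of their main theorem.

The crystal has one ion of mass $M>0$ in each cell of the lattice $\Gamma=\Z^3$. The charge density of an ion is a real function $\sigma$ such that
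\begin{equation}\label{sig}
\sigma\in L^1(\R^3),\qquad \hat\sigma(0)=eZ>0,\qquad |\hat\sigma(\xi)|\le C(1+|\xi|^2)^{-1}.
\end{equation}
Here $e>0$ is the elementary charge and $\hat f(\xi):=\int e^{i\xi x}f(x)\,dx$. The hypotheses $\langle x\rangle^2\sigma\in L^2$ and $(\Delta-1)\sigma\in L^1$ of \cite{KK} imply the first and the last condition in \eqref{sig}. The electron wave function $\psi$, the potential $\Phi$ and the ion displacements $q(n)$ obey
\begin{equation}\label{SPN}
\begin{gathered}
i\dot\psi=-\tfrac12\Delta\psi-e\Phi\psi,\qquad
-\Delta\Phi=\sum_n\sigma(x-n-q(n))-e|\psi|^2,\\
M\ddot q(n)=-\int\nabla\Phi(x)\,\sigma(x-n-q(n))\,dx,\qquad n\in\Z^3.
\end{gathered}
\end{equation}
Throughout the paper we assume the
\begin{equation}\label{Jel}
\mbox{\bf Jellium Condition:}\qquad \hat\sigma(2\pi m)=0,\quad m\in\Z^3\setminus0.
\end{equation}
Then the real ground state is $\psi^0=\sqrt Z$, $\Phi^0=0$, $q^0=0$, see Section \ref{sgs}. Put $b:=e\sqrt Z$ and $G:=(-\Delta)^{-1}$. The formal linearization of \eqref{SPN}, with $\psi=\psi^0+\Psi_1+i\Psi_2$ and $q=Q$, is
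\begin{equation}\label{lin}
\begin{aligned}
\dot\Psi_1&=-\tfrac12\Delta\Psi_2,&\qquad \dot\Psi_2&=\tfrac12\Delta\Psi_1+bG\rho_1,\\
\dot Q(n)&=M^{-1}P(n),& \dot P(n)&=-\int\nabla G\rho_1(x)\,\sigma(x-n)\,dx,
\end{aligned}
\end{equation}
where
\begin{equation}\label{rho}
\rho_1(x):=-\sum_nQ(n)\cdot\nabla\sigma(x-n)-2b\Psi_1(x).
\end{equation}
As in \cite{KK}, we allow complex values of $Y=(\Psi_1,\Psi_2,Q,P)$.

Let $\Gamma^*:=2\pi\Z^3$, $\Pi^*:=[0,2\pi]^3$ and $T^3:=\R^3/\Gamma$. The Fourier--Bloch transform splits \eqref{lin} into Hamilton systems $\dot Y=J\tilde B(\theta)Y$, $\theta\in\Pi^*\setminus\Gamma^*$, which are written out in Section \ref{sB}. The relevant spaces are
\[
\cX:=L^2(T^3)\oplus L^2(T^3)\oplus\C^3\oplus\C^3,\qquad
\cV:=H^1(T^3)\oplus H^1(T^3)\oplus\C^3\oplus\C^3.
\]
The main theorem of \cite{KK} has two parts. The first one \cite[Theorem 8.3]{KK} concerns the {\it energy positivity}
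\begin{equation}\label{pos}
\cE(\theta,Y):=\langle Y,\tilde B(\theta)Y\rangle\ge\vka(\theta)\|Y\|_\cV^2,\quad Y\in\cV,
\qquad\mbox{with }\vka(\theta)>0\mbox{ for a.e. }\theta.
\end{equation}
It states that \eqref{pos} is equivalent to the\footnote{In \cite{KK} the frequencies are written as $2\pi m-\theta$. This gives the same matrix, since $|\hat\sigma|$ is even.}
\begin{equation}\label{W}
\mbox{\bf Wiener Condition:}\qquad
\Sigma(\theta):=\sum_{\xi\in\theta+\Gamma^*}\frac{\xi\otimes\xi}{|\xi|^2}\,|\hat\sigma(\xi)|^2>0
\quad\mbox{for a.e. }\theta\in\Pi^*\setminus\Gamma^*.
\end{equation}
The second part \cite[Theorem 9.3, Corollary 9.5]{KK} is the {\it linear stability}. Under \eqref{W}, initial data of finite energy determine exactly one global weak solution, and its energy norm is constant. We prove these three statements in Theorem \ref{tpos}, Theorem \ref{tdyn} and Corollary \ref{cst}.

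The simplifications are as follows.
\medskip\\
I. We substitute the constant ground state at the outset and use plane waves. The whole problem is then expressed through one multiplier $D=|\xi|$ and one operator $g$ of rank at most three.
\medskip\\
II. The energy controls the amplitude $E=2bD^{-1}\Psi_1+gQ$ of the electric field. Solving this relation for $gQ$ gives the positivity in the single line \eqref{key}.
\medskip\\
III. We take $E$ as an unknown in place of $Q$. The generator becomes the explicit skew-symmetric matrix \eqref{L}, in which no negative power of $D$ occurs. Existence, uniqueness and energy conservation reduce to an ordinary differential equation with bounded coefficients.
\medskip

We now describe the earlier proofs and the ideas that we borrow.

The constant ground state, the representation \eqref{en} of the energy as a sum of squares, and the test vector showing the necessity of \eqref{W} come from \cite{KK}. There the sufficiency is obtained by expanding the square and absorbing the cross term with a $\theta$-dependent parameter. A quantitative form of the positivity appears in the journal version \cite{KKj}, and we claim no novelty for the bounds \eqref{two} themselves. For finite crystals, the null space of the same sum of squares is computed in plane waves in \cite{KKf}.

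The stability is obtained in \cite{KK} from the spectral theory of Hamilton operators \cite{KKa,KKb}, which goes back to \cite[Chap.~VI]{GK}. One forms the square root $\Lambda=\tilde B^{1/2}(\theta)$, finds its domain by interpolation, proves that $i\Lambda J\Lambda$ is selfadjoint by studying its inverse, and applies the spectral theorem. The later accounts known to us \cite{KKd,KKs} keep this scheme. Our proof uses none of these steps.

Passing to variables in which the energy is the squared norm is classical. An abstract version with a general factorization of the energy was given by Figotin and Schenker \cite[Section 5]{FS}, with the skew-adjointness of the new generator as a hypothesis. Replacing the Poisson equation by Amp\`ere's law for the electric field is a known way to make the linearized Vlasov equation selfadjoint, see Despr\'es \cite{D} and Charles, Despr\'es, Rege and Weder \cite{CDRW}. Lemma \ref{lode} is the usual interaction picture \cite[Section X.12]{RS}. Our contribution is the observation that for the crystal these devices leave only a bounded perturbation of the free equation. No result of the cited works is used without proof.

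Sections \ref{sgs} and \ref{sB} derive the equations. The positivity is proved in Section \ref{sP}, and the stability in Section \ref{sS}. The appendices are not used in these proofs. They check that our energy space and our solutions agree with the descriptions given in \cite{KK}.

\section{The ground state}\label{sgs}

We place the ions at the lattice points. A ground state minimizes the energy per cell
\[
\frac12\int_{T^3}\big(|\nabla\psi|^2+|\nabla\Phi|^2\big)\,dx,\qquad
-\Delta\Phi=\sum_n\sigma(x-n)-e|\psi|^2,
\]
over $\psi\in H^1(T^3)$ with $\int_{T^3}|\psi|^2dx=Z$, where $\Phi$ is periodic with zero mean. The function $\sum_n\sigma(x-n)$ has the Fourier coefficients $\hat\sigma(2\pi m)$, so it equals $eZ$ by \eqref{Jel}. Hence the energy per cell vanishes exactly at the constants of modulus $\sqrt Z$, and for them $\Phi=0$. These are time-independent solutions of \eqref{SPN}.

The real minimizers $\pm\sqrt Z$ are related by the symmetry $\psi\mapsto-\psi$, so we take $\psi^0=\sqrt Z$. The first order term of the charge density is then \eqref{rho}. Since $\Phi^0=0$, we linearize the interaction terms in \eqref{SPN} by replacing $\Phi,\psi,q$ with $G\rho_1,\sqrt Z,0$. This gives \eqref{lin}.

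\section{Linearized dynamics in the Fourier--Bloch transform}\label{sB}

The Fourier--Bloch transform sends a sequence $Q(n)$ to $\hat Q(\theta):=\sum_ne^{in\theta}Q(n)$, and a function $\Psi(x)$ to the periodic function
\[
\sum_ne^{i\theta(n+y)}\Psi(n+y)=\sum_m\hat\Psi(\theta+2\pi m)\,e^{-2\pi imy},\qquad y\in T^3.
\]
We identify a function on $T^3$ with its Fourier coefficients and label them by $\xi=\theta+2\pi m$. Thus $L^2(T^3)=l^2$, with the norm $\|\cdot\|$, and the transform of $\Psi$ is the restriction of $\hat\Psi$ to $\theta+\Gamma^*$. We write the transformed state again as $Y=(\Psi_1,\Psi_2,Q,P)$.

For $\theta\in\Pi^*\setminus\Gamma^*$ define the multiplier $D$ and the operator $g:\C^3\to l^2$ by
\[
(D\Psi)(\xi):=|\xi|\Psi(\xi),\qquad (gQ)(\xi):=-i\hat\sigma(\xi)\,\frac{\xi\cdot Q}{|\xi|}.
\]
Then
\begin{equation}\label{Dg}
D\ge d(\theta):={\rm dist}(\theta,\Gamma^*)>0,\qquad g^*g=\Sigma(\theta),\qquad
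\|g\|^2\le\sum_{\xi\in\theta+\Gamma^*}|\hat\sigma(\xi)|^2\le C,
\end{equation}
where $C$ is independent of $\theta$ by \eqref{sig}. In $H^1(T^3)$ we use the norm $(\|\Psi\|^2+\|D\Psi\|^2)^{1/2}$, which is equivalent to the usual one uniformly in $\theta\in\Pi^*$. For $Y\in\cV$ set
\begin{equation}\label{E}
E:=2bD^{-1}\Psi_1+gQ\in l^2.
\end{equation}

The right-hand side of \eqref{lin} is defined in \cite{KK} on the following domain $\cD$: the sequences $Q,P$ have finite support, and $\hat\Psi_1,\hat\Psi_2$ are Schwartz functions vanishing in some $\varepsilon$-neighborhood of $\Gamma^*$. For such states \eqref{rho} gives $\hat\rho_1(\xi)=-|\xi|E(\xi)$, with $E\in L^2(\R^3)$. So the potential $G\rho_1$ has the Fourier transform $-E/|\xi|$, and the electric field $-\nabla G\rho_1$ has the Fourier transform $-iE\,\xi/|\xi|$. By the Parseval identity, the force on the $n$-th ion equals
\[
-\frac1{(2\pi)^3}\int_{\R^3}e^{-in\xi}\,i\,\overline{\hat\sigma(\xi)}\,\frac{\xi}{|\xi|}E(\xi)\,d\xi
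=-\frac1{(2\pi)^3}\int_{\Pi^*}e^{-in\theta}g^*E\,d\theta.
\]
Therefore the transform of \eqref{lin} is
\begin{equation}\label{sys}
\dot\Psi_1=\tfrac12D^2\Psi_2,\qquad
\dot\Psi_2=-\tfrac12D^2\Psi_1-bD^{-1}E,\qquad
\dot Q=M^{-1}P,\qquad
\dot P=-g^*E.
\end{equation}
This is the system $\dot Y=J\tilde B(\theta)Y$ with
\begin{equation}\label{JB}
J=\begin{pmatrix}0&\frac12&0&0\\-\frac12&0&0&0\\0&0&0&1\\0&0&-1&0\end{pmatrix},\qquad
\tilde B(\theta)=\begin{pmatrix}D^2+4b^2D^{-2}&0&2bD^{-1}g&0\\0&D^2&0&0\\2bg^*D^{-1}&0&g^*g&0\\0&0&0&M^{-1}\end{pmatrix}.
\end{equation}
In the notation of \cite{KK}, $\tilde H^0=\frac12D^2$, $\tilde G=D^{-2}$, $\tilde S=bD^{-1}g$ and $\hat T=g^*g$. The quadratic form of $\tilde B(\theta)$ is
\begin{equation}\label{en}
\cE(\theta,Y)=\|D\Psi_1\|^2+\|D\Psi_2\|^2+\|E\|^2+M^{-1}|P|^2,\qquad Y\in\cV.
\end{equation}

\section{Positivity of the Bloch energy}\label{sP}

Let $\Sigma_0(\theta)$ be the least eigenvalue of $\Sigma(\theta)$, and let $\vka(\theta)$ be the infimum of $\cE(\theta,Y)$ over $\|Y\|_\cV=1$.

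\begin{theorem}\label{tpos}
Assume \eqref{sig} and \eqref{Jel}. Then there is an $\varepsilon>0$ such that
\begin{equation}\label{two}
\varepsilon\,d^4(\theta)\,\Sigma_0(\theta)\le\vka(\theta)\le\Sigma_0(\theta),\qquad\theta\in\Pi^*\setminus\Gamma^*.
\end{equation}
In particular, the positivity \eqref{pos} holds if and only if the Wiener condition \eqref{W} holds.
\end{theorem}

\begin{proof}
i) For $Y=(0,0,Q,0)$ we have $\cE=\|gQ\|^2=\langle Q,\Sigma Q\rangle$. This gives the upper bound.
\smallskip\\
ii) By \eqref{E}, $gQ=E-2bD^{-1}\Psi_1$. Hence \eqref{Dg} and \eqref{en} give
\begin{equation}\label{key}
\Sigma_0^{1/2}|Q|\le\|gQ\|\le\|E\|+2bd^{-2}\|D\Psi_1\|\le(1+2bd^{-2})\,\cE^{1/2}.
\end{equation}
The other components are bounded directly by \eqref{en}: $\|Y\|_\cV^2-|Q|^2\le(1+d^{-2}+M)\,\cE$. Since $d$ and $\Sigma_0$ are bounded above, the two estimates yield $d^4\Sigma_0\|Y\|_\cV^2\le C\cE$.
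\end{proof}

\section{The electric field and linear stability}\label{sS}

\subsection{Weak solutions of the Bloch system}

Fix $\theta\in\Pi^*\setminus\Gamma^*$.

\begin{definition}\label{dw}
A function $Y\in L^1_{\rm loc}(\R,\cV)$ is a {\it weak solution} of \eqref{sys} if each scalar component of \eqref{sys} holds in the sense of distributions in $t$.
\end{definition}

In other words, the equation is tested against trigonometric polynomials on $T^3$. These are dense in $H^2(T^3)$, so one may equally test against all smooth functions, as in \cite[Section 9.1]{KK}.

The first and third equations of \eqref{sys} imply Amp\`ere's law
\begin{equation}\label{Amp}
\dot E=bD\Psi_2+M^{-1}gP.
\end{equation}
Introduce the variables
\begin{equation}\label{X}
X:=(D\Psi_1,\ D\Psi_2,\ E,\ M^{-1/2}P)\in\cH:=l^2\oplus l^2\oplus l^2\oplus\C^3,
\qquad\|X\|_\cH^2=\cE(\theta,Y).
\end{equation}
By \eqref{sys} and \eqref{Amp}, they satisfy
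\begin{equation}\label{L}
\dot X=LX,\qquad
L=\begin{pmatrix}
0&\frac12D^2&0&0\\
-\frac12D^2&0&-b&0\\
0&b&0&M^{-1/2}g\\
0&0&-M^{-1/2}g^*&0
\end{pmatrix}.
\end{equation}
Weak solutions $X\in L^1_{\rm loc}(\R,\cH)$ of \eqref{L} are defined componentwise, as above.

\begin{lemma}\label{lode}
For any $X(0)\in\cH$ equation \eqref{L} has a weak solution $X\in C(\R,\cH)$. For every weak solution, $\|X(t)\|_\cH$ is a.e. constant.
\end{lemma}

\begin{proof}
Write $L=L_0+L_1$, where $L_0$ consists of the two entries $\pm\frac12D^2$. Then $L_1$ is bounded and skew-symmetric. Let $R(t)=e^{tL_0}$ be the rotation of each pair $(X_1(\xi),X_2(\xi))$ through the angle $t|\xi|^2/2$. It is unitary and strongly continuous in $t$. By the Leibniz rule for each pair, the substitution $X(t)=R(t)N(t)$ turns \eqref{L} into the equivalent equation
\[
\dot N=F(t)N,\qquad F(t):=R(-t)L_1R(t).
\]
Here $F(t)$ is strongly continuous and skew-symmetric, and $\|F(t)\|=\|L_1\|$. The Picard series
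\begin{equation}\label{Pic}
N=\sum_{k\ge0}N_k,\qquad N_0:=X(0),\qquad N_{k+1}(t):=\int_0^tF(s)N_k(s)\,ds,
\end{equation}
converges locally uniformly to a solution, since $\|N_k(t)\|_\cH\le(\|L_1\||t|)^k\|X(0)\|_\cH/k!$.

For any weak solution, all components of $N(t)-\int_0^tF(s)N(s)\,ds$ are a.e. constant. So $N\in C^1(\R,\cH)$ after a change on a null set, and $\frac d{dt}\|N\|_\cH^2=2\,{\rm Re}\langle FN,N\rangle=0$.
\end{proof}

\begin{theorem}\label{tdyn}
Assume \eqref{sig} and \eqref{Jel}, and let $\theta\in\Pi^*\setminus\Gamma^*$.
\smallskip\\
i) For every weak solution of \eqref{sys}, the energy $\cE(\theta,Y(t))$ is a.e. constant.
\smallskip\\
ii) For any $Y(0)\in\cV$ there is a unique weak solution $Y\in C(\R,\cV)$. It satisfies $\cE(\theta,Y(t))=\cE(\theta,Y(0))$ for all $t\in\R$.
\smallskip\\
iii) If $\Sigma(\theta)>0$, this solution is bounded in $\cV$.
\end{theorem}

\begin{proof}
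i) Apply Lemma \ref{lode} to \eqref{X}.
\smallskip\\
ii) Define $X(0)$ by \eqref{X}, take $X(t)$ from Lemma \ref{lode}, and set
\begin{equation}\label{back}
\Psi_j:=D^{-1}X_j\quad(j=1,2),\qquad P:=M^{1/2}X_4,\qquad Q(t):=Q(0)+M^{-1}\int_0^tP(s)\,ds.
\end{equation}
Then $Y\in C(\R,\cV)$ has the given initial value and satisfies the first and third equations of \eqref{sys}. Hence its field \eqref{E} satisfies \eqref{Amp}, that is, $\dot E=\dot X_3$. Since $E(0)=X_3(0)$, we get $E=X_3$. The second and fourth rows of \eqref{L} are now the remaining equations of \eqref{sys}.

The energy of a continuous solution is constant by i). If $Y(0)=0$, then $\Psi_1$, $\Psi_2$ and $P$ vanish identically by \eqref{en}, and so does $Q$ because $\dot Q=0$. This proves the uniqueness.
\smallskip\\
iii) By Theorem \ref{tpos}, $\vka(\theta)>0$ and $\|Y(t)\|_\cV^2\le\cE(\theta,Y(0))/\vka(\theta)$.
\end{proof}

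\begin{remark}
The Wiener condition plays no role in i) and ii). The hypothesis in iii) cannot be dropped: if $\Sigma(\theta)P=0$ with $P\ne0$, then $gP=0$, and $(0,0,tP/M,P)$ is an unbounded solution.
\end{remark}

\subsection{Stability of the infinite crystal}

From now on we also assume \eqref{W}. The {\it energy space} $\cW$ consists of the measurable functions $Y:\Pi^*\to\cV$ with
\[
\|Y\|_\cW^2:=\int_{\Pi^*}\cE(\theta,Y(\theta))\,d\theta<\infty.
\]
By \eqref{two}, it is continuously embedded in $L^2(\Pi^*,d^4\Sigma_0\,d\theta;\cV)$, and the weight is positive a.e. Thus each $Y\in C(\R,\cW)$ has a jointly measurable representative $Y(\theta,t)$. By the Fubini theorem, $Y(\theta,\cdot)\in L^2_{\rm loc}(\R,\cV)$ for a.e. $\theta$. Following \cite[Section 9.2]{KK}, we call $Y$ a {\it weak solution} of \eqref{lin} if $Y(\theta,\cdot)$ is a weak solution of \eqref{sys} for a.e. $\theta$.

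\begin{cor}\label{cst}
Assume \eqref{sig}, \eqref{Jel} and \eqref{W}. Then for any $Y(0)\in\cW$ the system \eqref{lin} has a unique weak solution $Y\in C(\R,\cW)$, and
\[
\|Y(t)\|_\cW=\|Y(0)\|_\cW,\qquad t\in\R.
\]
\end{cor}

\begin{proof}
Let $Y(\theta,t)$ be the solution from Theorem \ref{tdyn} with the initial value $Y(\theta,0)$. It is jointly measurable by the formulas \eqref{Pic} and \eqref{back}, and $Y(t)\in\cW$ by the energy conservation. The function $\cE(\theta,Y(\theta,t)-Y(\theta,s))$ tends to zero as $t\to s$ and does not exceed $4\cE(\theta,Y(\theta,0))$. So $Y\in C(\R,\cW)$ by dominated convergence.

Now let $Y\in C(\R,\cW)$ be any weak solution. Integrating Theorem \ref{tdyn} i) over $\theta$, we see that $\|Y(t)\|_\cW$ is a.e. constant, and hence constant. Applied to the difference of two solutions, this also gives the uniqueness.
\end{proof}

\appendix

\section{The energy space as a completion}

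In \cite[Definition 9.4]{KK} the energy space is introduced as the completion of $\cD$ in the norm $\|\cdot\|_\cW$, and is then identified with the function space used above. We verify this identification.

\begin{lemma}
Under the conditions of Corollary \ref{cst}, $\cW$ is a Hilbert space, and the transform of $\cD$ is dense in it.
\end{lemma}

\begin{proof}
By the embedding into the weighted $L^2$ space, a Cauchy sequence in $\cW$ has a subsequence converging in $\cV$ for a.e. $\theta$. Fatou's lemma then gives the convergence in $\cW$. The transform of $\cD$ lies in $\cW$ by \eqref{Dg} and \eqref{en}.

Let $Y\in\cW$ be orthogonal to $\cD$. Note that $D\Psi_j,E\in L^2(\R^3)$ as functions of $\xi$, and $P,g^*E\in L^2(\Pi^*)$. We test the first two components with functions from $C_0^\infty(\R^3\setminus\Gamma^*)$, and the last two with trigonometric polynomials in $\theta$. This gives, almost everywhere,
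\[
D^2\Psi_1+2bD^{-1}E=0,\qquad\Psi_2=0,\qquad g^*E=0,\qquad P=0.
\]
For fixed $\theta$, pair the first identity with $\Psi_1$ and the third with $Q$, and add. The result is $\|D\Psi_1\|^2+\|E\|^2=0$. Hence $\|Y\|_\cW=0$.
\end{proof}

\section{The spectral formula for solutions}

The statement of \cite[Corollary 9.5]{KK} also contains a formula for the solution. It follows from Theorem \ref{tdyn} and Stone's theorem.

Let $\Sigma(\theta)>0$. The operator $\tilde B=\tilde B(\theta)$ is a bounded symmetric perturbation of ${\rm diag}(D^2,D^2,0,0)$, so it is selfadjoint in $\cX$ with the form domain $\cV$. By Theorem \ref{tpos}, $\Lambda:=\tilde B^{1/2}$ is an isomorphism $\cV\to\cX$, and $\|\Lambda Y\|_\cX^2=\cE(\theta,Y)$.

\begin{lemma}
The operator $K:=i\Lambda J\Lambda$ is selfadjoint in $\cX$ on its natural domain, and the solution from Theorem \ref{tdyn} equals $Y(t)=\Lambda^{-1}e^{-iKt}\Lambda Y(0)$.
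\end{lemma}

\begin{proof}
By Theorem \ref{tdyn} ii), the maps $\Lambda Y(0)\mapsto\Lambda Y(t)$ form a strongly continuous unitary group. So they equal $e^{-iK_1t}$ with a selfadjoint $K_1$. If $\Lambda Y(0)$ lies in the domain of $K_1$, then $Y\in C^1(\R,\cV)$. In this case \eqref{sys} shows that $Y(0)$ lies in the domain of $\tilde B=\Lambda^2$, and $J\tilde BY(0)=\dot Y(0)\in\cV$. Hence $K_1\Lambda Y(0)=i\Lambda\dot Y(0)=K\Lambda Y(0)$. Thus the symmetric operator $K$ extends the selfadjoint operator $K_1$, and so $K=K_1$.
\end{proof}

\end{document}
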